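\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\R{{\mathbb R}}
\def\G{\Gamma}
\def\AG{A_\Gamma}
\def\XG{X_\Gamma}
\def\coneAG{A_\Gamma^{\omega}}
\def\ulim{\lim_\omega}
\def\ba{\bar\alpha}
\DeclareMathOperator{\diam}{diam}
\newcommand\seq[1]{\boldsymbol{#1}}
\long\def\Restate#1#2#3#4{\medskip\par\noindent
{\bf #1 \ref{#2} #3} {\it #4}\par\medskip}

\begin{document}
\title{Divergence and prefixes in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrstock and Charney that, in a
right-angled Artin group with connected defining graph, the geodesics of linear
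divergence are those of finite join length. In the Cayley graph the proof needs
only the normal form theorem. It also computes the rate at which each geodesic
diverges. As applications, we recover the linear--quadratic dichotomy for these
groups and the description of the pieces of their asymptotic cones.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{divergence} of a bi-infinite geodesic $\alpha$ records the cost of
traveling from $\alpha(-r)$ to $\alpha(r)$ once a ball about $\alpha(0)$, of
radius proportional to $r$, has been removed. This cost is linear in the
Euclidean plane and exponential in the hyperbolic plane, and Gersten found
CAT(0) spaces in which it is quadratic \cite{Gersten}. By work of
Dru\c{t}u--Mozes--Sapir, superlinear divergence is what produces cut-points in
asymptotic cones \cite{DMS}.

This paper concerns the \emph{right-angled Artin group} $\AG$ of a finite
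simplicial graph $\G$. It is generated by the vertices of $\G$, subject to the
relations that adjacent vertices commute. A full subgraph of $\G$ is a
\emph{join} if its vertices split into two non-empty sets, with each vertex of
one adjacent to each vertex of the other. The vertices of a join generate a
\emph{join subgroup}, and \emph{join length} is word length with respect to the
union of the join subgroups. Our purpose is to give a simple proof of the
following theorem of Behrstock--Charney \cite[Theorem~4.4]{BC}. Here $\XG$ is
the universal cover of the Salvetti complex, with its CAT(0) metric.

\Restate{Theorem}{main}{(Divergence and join length).}
{Suppose $\G$ is connected. A bi-infinite geodesic, either in the Cayley graph
of $\AG$ or in $\XG$, has linear divergence exactly when it has finite join
length.}

In \cite{BC}, large join length is first converted into a long sequence of
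strongly separated walls, by an analysis of wall stabilizers. The bridges
between these walls are then used to show that a detour must travel far from
each wall to the next. The converse is proved in the asymptotic cone, using
\cite{DMS}. Estimating a detour between successive walls, or the corresponding
corridors of a diagram, has remained the usual way to bound divergence from
below; see Abrams--Brady--Dani--Duchin--Young \cite{ABDDY}, Levcovitz
\cite{Levcovitz}, and Cashen--Chu--Tao \cite{CCT}. For more general cube
complexes, Hagen characterized the geodesics of superlinear divergence by means
of his simplicial boundary \cite[Corollary~D]{Hagen}.

We instead project the detour radially onto a smaller sphere, by truncating
reduced words. Two elements which are close to each other, compared with their
distance from the identity, have a long common prefix. Two prefixes of one
element which have the same length differ by an element of a join subgroup. So
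a detour of length $L$ around a ball of radius $R$ projects to a chain of about
$L/R$ steps, each lying in a coset of a join subgroup. This is the whole proof
of one implication. For the other we write down a path. No separated walls,
bridges, diagrams, boundaries, or asymptotic cones are involved, and the two
estimates match.

\Restate{Theorem}{rate}{(Rate of divergence).}
{Suppose $\G$ is connected and has an edge, and set $D=\max\{2,\diam\G\}$. Let
$\alpha$ be a bi-infinite geodesic edge path, and let $j(t)$ be the join length
of $\alpha(-\lfloor t\rfloor)^{-1}\alpha(\lfloor t\rfloor)$. For an integer $r$
and $0<R\le r$, the length $\Delta$ of a shortest path from $\alpha(-r)$ to
$\alpha(r)$ avoiding the open $R$--ball about $\alpha(0)$ satisfies
\[ R\,\bigl(j(R/2)-2\bigr)\le \Delta\le 12Dr\,\bigl(j(r)+1\bigr). \]}

The same estimates quickly give two more results of \cite{BC}: the
linear--quadratic dichotomy for $\AG$, which was found independently in
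\cite{ABDDY} (Corollary~\ref{quadratic}), and the classification of pieces in
the asymptotic cone (Theorem~\ref{pieces}). We do not revisit the applications
to quasimorphisms and superrigidity.

The lemmas about words that we need are known in other forms, and we prove them
all. Lemma~\ref{median} is the median property of the Cayley graph
\cite{Chepoi}. Lemma~\ref{levi} is a case of Levi's lemma for partially
commutative monoids \cite{CoriPerrin}. It says that geodesic bigons become thin
when the join cosets are coned off, an idea which Genevois uses to prove
hyperbolicity of coned-off cube complexes \cite{Genevois}. For the closely
related star length, and its interaction with reduced words and prefixes, see
Kim--Koberda \cite{KimKoberda} and Lee--Lee \cite{LeeLee}. The path in
Proposition~\ref{upper} is an explicit version of the chains of flats in
\cite{BC,ABDDY}, and of the argument of Duchin--Rafi for mapping class groups
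\cite{DuchinRafi}. What we have not found in the literature is the projection
argument of Proposition~\ref{lower} and the resulting two-sided estimate.

\section{Prefixes}\label{sec:prefixes}

In this section $\G$ is any finite simplicial graph. A \emph{letter} is a
vertex of $\G$ or the inverse of one. Two letters are \emph{linked} if their
underlying vertices span an edge; in particular, no letter is linked to itself
or to its inverse. A \emph{shuffle} of a word interchanges two consecutive
letters which are linked. A word is \emph{reduced} if no shorter word
represents the same element of $\AG$. We will use the normal form theorem
\cite{Servatius,HermillerMeier}, which consists of two statements.
\begin{enumerate}
\item[(N1)] A word which is not reduced has a subword $s^{-1}zs$, where $s$ is
a letter and every letter of the (possibly empty) word $z$ is linked to $s$.
\item[(N2)] Reduced words representing the same element are related by a
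sequence of shuffles.
\end{enumerate}
One can follow the individual occurrences of letters through a sequence of
shuffles. If $S$ is a set of occurrences, erasing everything outside $S$ leaves
a word, and each shuffle either shuffles this word or leaves it alone. The
element it represents is therefore the same at every stage. We denote this
element by $[S]$.

Write $|g|$ for word length and $d(g,h)=|g^{-1}h|$. We call $p\in\AG$ a
\emph{prefix} of $x$ if some reduced word for $x$ begins with a word for $p$.
Equivalently, $p$ lies on a geodesic edge path from $1$ to $x$.

\begin{defn}
The \emph{join length} $\ell_J(g)$ is the least $k\geq0$ such that $g$ is a
product of $k$ elements of join subgroups, or $\infty$ if there is no such $k$.
We set $d_J(g,h)=\ell_J(g^{-1}h)$. This function is left-invariant and
symmetric, and it satisfies the triangle inequality.
\end{defn}

\begin{lemma}\label{median}
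Any $x,y\in\AG$ have a common prefix of length $\frac12(|x|+|y|-d(x,y))$.
\end{lemma}

\begin{proof}
Let $u,w$ be reduced words for $x,y$. If $u^{-1}w$ is reduced, the identity is
the required prefix. Otherwise $u^{-1}w$ has a subword $s^{-1}zs$ as in (N1).
Since $u$ and $w$ are reduced, this $s^{-1}$ lies in $u^{-1}$ and this $s$ lies
in $w$. Hence $s$ can be shuffled to the front of both $u$ and $w$. Now apply
induction on $|x|$ to the pair $s^{-1}x$, $s^{-1}y$.
\end{proof}

\begin{lemma}\label{levi}
If $p$ and $q$ are prefixes of $x$ and $|p|=|q|$, then $d_J(p,q)\le1$.
\end{lemma}

\begin{proof}
Take reduced words $uu'$ and $ww'$ for $x$, where $u$ represents $p$ and $w$
represents $q$, and shuffle the first into the second. Let $M$ be the set of
occurrences which lie in both $u$ and $w$, let $P$ be those in $u$ but not $w$,
and let $Q$ be those in $w$ but not $u$. In $ww'$ all of $M$ precedes all of
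$P$, so $p=[M\cup P]=[M][P]$. Symmetrically $q=[M][Q]$, and so
$p^{-1}q=[P]^{-1}[Q]$.

As $|p|=|q|$, the sets $P$ and $Q$ have the same size. If they are empty then
$p=q$. Otherwise, note that $P$ precedes $Q$ in $uu'$ and follows $Q$ in $ww'$.
Each letter of $P$ has thus been shuffled past each letter of $Q$, and is
linked to it. The underlying vertices of $P\cup Q$ therefore span a join.
\end{proof}

\begin{lemma}\label{subword}
Suppose $d_J(a,b)=k<\infty$. Then
\begin{enumerate}
\item $a^{-1}b$ has a reduced word $w_1\cdots w_k$ in which each $w_i$ uses
only letters from a single join;
\item $d_J(p,q)\le k$ for any two vertices $p,q$ of a geodesic edge path from
$a$ to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start with a word of this form which need not be reduced, and delete
pairs $s^{-1},s$ as in (N1) until it is. For (2), say $p$ comes before $q$.
Shuffle the label of the path into $w_1\cdots w_k$, and let $S$ be the set of
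occurrences read between $p$ and $q$. Computing $p^{-1}q=[S]$ in
$w_1\cdots w_k$ expresses it as a product of $k$ elements of join subgroups.
\end{proof}

\section{Divergence}\label{sec:divergence}

We now compare the length of a detour with join length, first from below and
then from above. The first estimate holds for every $\G$.

\begin{proposition}\label{lower}
Let $\gamma$ be a geodesic edge path from $a$ to $b$ passing through a vertex
$c$. Let $\beta$ be an edge path from $a$ to $b$, of length $L$, whose vertices
are all at distance at least $R>0$ from $c$. Then
\[ d_J(p,q)\le L/R+2 \]
for all vertices $p,q$ of $\gamma$ within distance $R/2$ of $c$.
\end{proposition}

\begin{proof}
We may assume that $c=1$ and, rounding up, that $R$ is an integer. Set
$n=\lfloor R/2\rfloor$. By Lemma~\ref{subword}(2), it is enough to treat the
case where $p$ and $q$ are the prefixes of $a$ and $b$ of length $n$ which lie
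on $\gamma$.

Cut $\beta$ at vertices $a=x_0,x_1,\dots,x_k=b$ into $k=\lceil L/R\rceil$
subpaths of length at most $R$. For $1\le i\le k$ we have
$|x_{i-1}|+|x_i|-d(x_{i-1},x_i)\ge R$, so by Lemma~\ref{median} the elements
$x_{i-1}$ and $x_i$ have a common prefix $p_i$ of length $n$. Put $p_0=p$ and
$p_{k+1}=q$. For $0\le i\le k$, both $p_i$ and $p_{i+1}$ are prefixes of $x_i$
of length $n$, so $d_J(p_i,p_{i+1})\le1$ by Lemma~\ref{levi}. Hence
$d_J(p,q)\le k+1\le L/R+2$.
\end{proof}

Suppose next that $\G$ is connected and has an edge, and set
$D=\max\{2,\diam\G\}$. Every edge is a join, so $d_J\le d$. Moreover, one can
pass from any letter to any other in at most $D$ steps, each of which replaces
a letter by a linked one. (From $s$ to $s^{-1}$ takes two steps.)

\begin{proposition}\label{upper}
Suppose $\G$ is connected and has an edge. Let $a,b,c\in\AG$, and let $r$ be an
integer with $d(a,c),d(b,c)\le r$. Then there is an edge path from $a$ to $b$,
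of length at most $12Dr\,(d_J(a,b)+1)$, which comes no closer to $c$ than
$\min\{d(a,c),d(b,c)\}$.
\end{proposition}

\begin{proof}
Assume $c=1$, and set $k=d_J(a,b)$ and $N=3r$. Take the word of
Lemma~\ref{subword}(1) and shuffle each $w_i$ so as to separate the letters
from the two sides of its join. This gives a reduced word $u_1\cdots u_{2k}$
for $a^{-1}b$, along with letters $s_1,\dots,s_{2k}$ such that $s_i$ is linked
to every letter of $u_i$. The word labels a geodesic $\gamma$ from $a$ to $b$,
passing through the vertices $g_i=au_1\cdots u_i$. Since $\gamma$ has length at
most $2r$, it stays within $2r$ of $1$.

Let $s_0$ and $s_{2k+1}$ be the last letters of reduced words for $a$ and $b$,
respectively (any letter will do for the identity). Our path has the form
\[
a\to g_0s_0^N\leadsto g_0s_1^N\to g_1s_1^N\leadsto g_1s_2^N\to\cdots
\to g_{2k}s_{2k}^N\leadsto g_{2k}s_{2k+1}^N\to b .
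\]

The first arrow is the path labeled $s_0^N$. By (N1), repeating the last letter
of a reduced word keeps it reduced, so this path moves steadily away from $1$.
The last arrow is the analogous path at $b$, traversed backwards.

The arrow $g_{i-1}s_i^N\to g_is_i^N$ is the path labeled $u_i$. Its vertices
have the form $gs_i^N$ with $g$ on $\gamma$.

If $s$ and $t$ are linked, the word $t^Ns^{-N}$ labels a path from $g_is^N$ to
$g_it^N$ which stays at distance at least $N$ from $g_i$. Each of the $2k+1$
arrows $\leadsto$ is a concatenation of at most $D$ such paths.

Thus, outside the first and last arrows, each vertex is at distance at least
$N$ from some vertex of $\gamma$, hence at distance at least $N-2r=r$ from $1$.
The total length is at most $2N+2r+(2k+1)\,2ND\le 12Dr(k+1)$.
\end{proof}

\begin{thm}[Rate of divergence]\label{rate}
Suppose $\G$ is connected and has an edge. Let $\alpha$ be a bi-infinite
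geodesic edge path, and set
$j(t)=d_J(\alpha(-\lfloor t\rfloor),\alpha(\lfloor t\rfloor))$. For an integer
$r$ and $0<R\le r$, the length $\Delta$ of a shortest path from $\alpha(-r)$ to
$\alpha(r)$ avoiding the open $R$--ball about $\alpha(0)$ satisfies
\[ R\,\bigl(j(R/2)-2\bigr)\le \Delta\le 12Dr\,\bigl(j(r)+1\bigr). \]
\end{thm}

\begin{proof}
Apply the two propositions with $a=\alpha(-r)$, $b=\alpha(r)$, and
$c=\alpha(0)$.
\end{proof}

For edge paths this already contains the Behrstock--Charney theorem. To include
the geodesics of $\XG$, we recall the definitions in the generality of
\cite{BC}.

\begin{defn}
A geodesic $\alpha\colon\R\to X$ in a geodesic space has \emph{linear
divergence} if there is a function $\rho(r)=\delta r-\lambda$, with
$0<\delta<1$ and $\lambda\ge0$, such that $\alpha(-r)$ and $\alpha(r)$ can be
joined outside the open $\rho(r)$--ball about $\alpha(0)$ by a path whose
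length is bounded by a linear function of $r$.
\end{defn}

Let $X$ be the Cayley graph or $\XG$. The join length of a geodesic $\alpha$ in
$X$ is defined by passing to an edge path which crosses the same walls.
Concretely, we choose vertices $\ba(t)$, uniformly close to $\alpha(t)$, so
that
\begin{equation}\label{between}
d(\ba(s),\ba(u))=d(\ba(s),\ba(t))+d(\ba(t),\ba(u))
\qquad\text{whenever } s\le t\le u .
\end{equation}
In the Cayley graph, let $\ba(t)$ be the last vertex visited up to time $t$. In
$\XG$, identify a cube containing $\alpha(t)$ with $[0,1]^m$, orienting its
edges by the generators. Round each coordinate of $\alpha(t)$ to $0$ if it is
at most $\frac12$, and to $1$ otherwise. If the points of a wall are counted as
lying on its negative side, the resulting vertex $\ba(t)$ is on the same side
of every wall as $\alpha(t)$. Now \eqref{between} follows from two standard
facts about CAT(0) cube complexes (cf.\ \cite{Sageev}): a geodesic not
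contained in a wall either misses it or crosses it at a single point, and the
edge distance between two vertices is the number of walls separating them.

The \emph{join length} of $\alpha$ is
\[ \ell_J(\alpha)=\lim_{r\to\infty}d_J(\ba(-r),\ba(r)). \]
By \eqref{between} and Lemma~\ref{subword}(2), this is the limit of a
non-decreasing function. Whether it is finite does not depend on which nearby
vertices are chosen.

\begin{thm}[Divergence and join length]\label{main}
Suppose $\G$ is connected. A bi-infinite geodesic, either in the Cayley graph
of $\AG$ or in $\XG$, has linear divergence exactly when it has finite join
length.
\end{thm}

\begin{proof}
Call the geodesic $\alpha$. The inclusion of $(\AG,d)$ in $X$ is a
quasi-isometry. Edge paths are paths in $X$, and conversely a path of length
$l$ in $X$ is uniformly close to an edge path of length $O(l+1)$. Hence
$\alpha$ has linear divergence if and only if the following holds. (Small
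values of $r$ are dealt with by increasing $\lambda$.)
\begin{enumerate}
\item[$(*)$] There are $\epsilon,C>0$ such that, for all large $r$, some edge
path from $\ba(-r)$ to $\ba(r)$ has length at most $Cr$ and stays at distance
at least $\epsilon r$ from $\ba(0)$.
\end{enumerate}

Assume $(*)$ and fix $n$. For large $r$, the vertices $\ba(-r)$, $\ba(-n)$,
$\ba(0)$, $\ba(n)$, $\ba(r)$ lie in this order on a geodesic edge path by
\eqref{between}, and $\ba(\pm n)$ lie within $\epsilon r/2$ of $\ba(0)$.
Proposition~\ref{lower} gives $d_J(\ba(-n),\ba(n))\le C/\epsilon+2$. As $n$ was
arbitrary, $\ell_J(\alpha)$ is finite.

Conversely, assume $\ell_J(\alpha)$ is finite. Then $\G$ contains a join, so it
has an edge. For large $r$ the distances $d(\ba(\pm r),\ba(0))$ lie between
fixed positive multiples of $r$, and $d_J(\ba(-r),\ba(r))\le\ell_J(\alpha)$. So
Proposition~\ref{upper} gives $(*)$.
\end{proof}

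The next example shows that Theorem~\ref{rate} also detects rates strictly
between linear and quadratic.

\begin{exa}
Let $\G$ be a path with three edges, and let $x,y$ be its endpoints. No join
contains both $x$ and $y$. Consider the edge path labeled
$\cdots xxx\,y\,x^2y^3x^4y^5\cdots$. Its finite subwords are reduced and admit
no shuffles. By Lemma~\ref{subword}(1), the join length of such a subword is
its number of maximal blocks of equal letters. So $j(r)$ is comparable to
$\sqrt r$, and the divergence of this geodesic is comparable to $r^{3/2}$.
\end{exa}

For $\rho$ as above, the \emph{divergence of the group} $\AG$ is the following
function of $r$: the supremum, over $a,b,c\in\AG$ with $d(a,b)\le r$, of the
length of a shortest path from $a$ to $b$ avoiding the open ball of radius
$\rho(d(c,\{a,b\}))$ about $c$.

\begin{corollary}[Quadratic divergence \cite{BC,ABDDY}]\label{quadratic}
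Suppose $\G$ is connected and has an edge. The divergence of $\AG$ is linear
when $\G$ is a join and quadratic when it is not.
\end{corollary}

\begin{proof}
Let $d(a,b)\le r$ and $m=d(c,\{a,b\})$. If a geodesic from $a$ to $b$ avoids
the forbidden ball, we use it. If not, then $m\le\delta m+r$, so $a$ and $b$
lie within $r/(1-\delta)+r$ of $c$. Proposition~\ref{upper} then supplies a
detour of length $O\bigl(r(d_J(a,b)+1)\bigr)$. Both upper bounds follow, since
$d_J(a,b)\le r$ always, and $d_J(a,b)\le 1$ when $\G$ is a join. The linear
lower bound is trivial.

If $\G$ is not a join, its complementary graph is connected, and so contains a
closed walk $v_1,\dots,v_h,v_1$ visiting every vertex. Let $\alpha$ be the edge
path whose label repeats $v_1\cdots v_h$ periodically. The finite subwords of
this label are reduced and admit no shuffles, and no $h$ consecutive letters
come from one join. Lemma~\ref{subword}(1) gives $j(n)\ge 2n/h$ for integers
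$n\geq 0$, so Theorem~\ref{rate}, with $R=\rho(r)$, gives a quadratic lower
bound.
\end{proof}

\section{The asymptotic cone}

The constants in Propositions~\ref{lower} and~\ref{upper} are uniform, so both
estimates pass to asymptotic cones. Fix a non-principal ultrafilter $\omega$
and scaling constants $d_n$ with $\ulim d_n=\infty$. Let $\coneAG$ be the
ultralimit of the Cayley graph with the metrics $d/d_n$. It is a geodesic space
whose points $\seq a$ are represented by sequences $(a_n)$ in $\AG$. Following
\cite{BC}, a pair $\seq a,\seq b$ has \emph{finite join length} if it has
representatives with $\ulim d_J(a_n,b_n)<\infty$.

A point $\seq c\ne\seq a,\seq b$ \emph{separates} $\seq a$ from $\seq b$ if
they lie in different components of its complement. In a geodesic space this
means that every path from $\seq a$ to $\seq b$ meets $\seq c$.

\begin{thm}[Classification of pieces \cite{BC}]\label{pieces}
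For $\G$ connected and $\seq a,\seq b\in\coneAG$, these conditions are
equivalent.
\begin{enumerate}
\item The points $\seq a$ and $\seq b$ are not separated by any point.
\item The pair $\seq a,\seq b$ is a limit of pairs $\seq a',\seq b'$ of finite
join length.
\end{enumerate}
\end{thm}

\begin{proof}
If $\G$ is a single vertex, both conditions say that $\seq a=\seq b$. So we may
assume that $\G$ has an edge, and also that the distance $T$ from $\seq a$ to
$\seq b$ is positive.

Assume (1). Choose geodesic edge paths $\gamma_n$ from $a_n$ to $b_n$. For
$0<t<T$, set $c_n(t)=\gamma_n(\lfloor td_n\rfloor)$, and let $\seq c(t)$ be the
corresponding point of $\coneAG$. Write $t\sim t'$ if
$\ulim d_J(c_n(t),c_n(t'))<\infty$. This is an equivalence relation on $(0,T)$,
and we claim that its classes are open.

Given $t$, there is a path from $\seq a$ to $\seq b$ which misses $\seq c(t)$.
By compactness it stays at distance greater than $3\eta$ from $\seq c(t)$, for
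some $\eta>0$. Subdivide it into $m$ subpaths of diameter less than $\eta$, and
connect representatives of consecutive subdivision points by geodesics. For
$\omega$--almost every $n$, this gives an edge path from $a_n$ to $b_n$ of
length at most $m\eta d_n$ which stays at distance at least $2\eta d_n$ from
$c_n(t)$. By Proposition~\ref{lower},
$\ulim d_J(c_n(t),c_n(t'))\le m/2+2$ whenever $|t-t'|<\eta$. This proves the
claim. Since $(0,T)$ is connected, there is only one class, and the pairs
$\seq c(\epsilon),\seq c(T-\epsilon)$ give (2).

Assume (2), and let $\seq c\neq\seq a,\seq b$. Choose a pair $\seq a',\seq b'$
of finite join length so close to $\seq a,\seq b$ that geodesics from $\seq a$
to $\seq a'$ and from $\seq b'$ to $\seq b$ miss $\seq c$. For suitable
representatives and $\omega$--almost every $n$, Proposition~\ref{upper} gives a
path from $a'_n$ to $b'_n$, of length $O(d_n)$, which comes no closer to $c_n$
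than $\min\{d(a_n',c_n),d(b_n',c_n)\}$. Parametrize these paths on $[0,1]$ at
constant speed. Their ultralimit is a Lipschitz path from $\seq a'$ to
$\seq b'$ which misses $\seq c$. So $\seq c$ does not separate $\seq a$ from
$\seq b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDDY} A. Abrams, N. Brady, P. Dani, M. Duchin, and R. Young,
\emph{Pushing fillings in right-angled Artin groups}, J. London Math. Soc.
\textbf{87} (2013), 663--688.

\bibitem{BC} J. Behrstock and R. Charney, \emph{Divergence and quasimorphisms
of right-angled Artin groups}, Math. Ann. \textbf{352} (2012), 339--356.
Numbering and descriptions of proofs refer to the January 2010 version,
arXiv:1001.3587.

\bibitem{CCT} C. Cashen, M. Chu, and J. Tao, \emph{Hyperbolic models and
stability recognition for Coxeter groups}, arXiv:2608.17036.

\bibitem{Chepoi} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in
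Appl. Math. \textbf{24} (2000), 125--179.

\bibitem{CoriPerrin} R. Cori and D. Perrin, \emph{Automates et commutations
partielles}, RAIRO Inform. Th\'eor. \textbf{19} (1985), 21--32.

\bibitem{DMS} C. Dru\c{t}u, S. Mozes, and M. Sapir, \emph{Divergence in
lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math.
Soc. \textbf{362} (2010), 2451--2505.

\bibitem{DuchinRafi} M. Duchin and K. Rafi, \emph{Divergence of geodesics in
Teichm\"uller space and the mapping class group}, Geom. Funct. Anal.
\textbf{19} (2009), 722--742.

\bibitem{Genevois} A. Genevois, \emph{Coning-off CAT(0) cube complexes}, Ann.
Inst. Fourier \textbf{71} (2021), 1535--1599.

\bibitem{Gersten} S. Gersten, \emph{Quadratic divergence of geodesics in CAT(0)
spaces}, Geom. Funct. Anal. \textbf{4} (1994), 37--51.

\bibitem{Hagen} M. Hagen, \emph{The simplicial boundary of a CAT(0) cube
complex}, Algebr. Geom. Topol. \textbf{13} (2013), 1299--1367.

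\bibitem{HermillerMeier} S. Hermiller and J. Meier, \emph{Algorithms and
geometry for graph products of groups}, J. Algebra \textbf{171} (1995),
230--257.

\bibitem{KimKoberda} S.-h. Kim and T. Koberda, \emph{The geometry of the curve
graph of a right-angled Artin group}, Internat. J. Algebra Comput. \textbf{24}
(2014), 121--169.

\bibitem{LeeLee} E.-K. Lee and S.-J. Lee, \emph{Acylindricity of the action of
right-angled Artin groups on extension graphs}, arXiv:2212.02708.

\bibitem{Levcovitz} I. Levcovitz, \emph{Divergence of CAT(0) cube complexes and
Coxeter groups}, Algebr. Geom. Topol. \textbf{18} (2018), 1633--1673.

\bibitem{Sageev} M. Sageev, \emph{Ends of group pairs and non-positively curved
cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{Servatius} H. Servatius, \emph{Automorphisms of graph groups},
J. Algebra \textbf{126} (1989), 34--60.

\end{thebibliography}

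\end{document}
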